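\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ad}{\mathbf{A}_k}
\newcommand{\AS}{\mathbf{A}_k^S}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Strong approximation for a toric variety with units]{Strong approximation for a toric variety\\ with non-constant units}
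\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong approximation with algebraic Brauer--Manin obstruction for the complement of a closed subset $W$ of codimension at least $2$ in a smooth toric variety $X$ over a number field $k$, without assuming $\kbar[X]^\times=\kbar^\times$. If $k$ has at least two complex places, we prove for all $X$ and $W$ that it holds off the infinite places outside a set of measure zero. It holds without exception if $W$ contains no fibre of the map given by the units of $X$, but in general the exceptional set can be non-empty. Over the other number fields we prove the same results under rank conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, $\infty_k$ its set of infinite places, and $S$ a non-empty finite set of places. A $k$-variety $X$ satisfies \emph{strong approximation with algebraic Brauer--Manin obstruction} off $S$ if the closure of $X(k)$ in $X(\AS)$ contains the projection of $X(\Ad)^{\Br_1}$. Following Wittenberg \cite[Question 2.11]{Wit18}, one asks whether such a property survives the removal of a closed subset $W$ of codimension at least $2$.

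Strong approximation with algebraic Brauer--Manin obstruction off $\infty_k$ is known for tori \cite{Har08} and for all smooth toric varieties, see \cite{CX18} and \cite[Theorem 2.1]{Wei16}. For a smooth toric variety $X$ with $\kbar[X]^\times=\kbar^\times$, Wei \cite{Wei21} proved it for $X\setminus W$ off any one place. When $k[X]=k$, no place has to be omitted, see \cite{Che24,San26,WXZ26,Wan26}. For semisimple groups and partial compactifications of homogeneous spaces, see \cite{CLX19,CH20}. In these results on $X\setminus W$, all units of $X$ are constant.

Much less is known in the presence of non-constant units. Cao and Xu showed that $\mathbb G_a\times\Gm$ minus a point satisfies strong approximation with Brauer--Manin obstruction off $\infty_k$ exactly when $\OO_k^\times$ is infinite \cite[Example 5.2]{CX18}. For punctured products in which one factor has a discrete set of rational points, see \cite{CLX19,Lia19}. Hassett and Tschinkel proved that integral points on $X\setminus W$ become Zariski dense after enlarging $k$ and $S$ \cite[Corollary 5.2]{HT01}.

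We consider an arbitrary smooth toric variety $X$, with open torus $T$. Let $T_0$ be the quotient of $T$ with character group $\kbar[X]^\times/\kbar^\times$. The quotient map extends to a morphism $\pi:X\to T_0$. By the \emph{simple factors} of $T_0$ we mean its $k$-simple factors up to isogeny. For a torus $T'$ we put
$$r_S(T')=\sum_{v\in S}\rk_{k_v}T',$$
where $\rk$ is the split rank. Let $G$ be the closure of $\pi(T(k))$ in $T_0(\AS)$. It is a locally compact group, and we equip it with a Haar measure.

For $U=X\setminus W$, let $U(\AS)^X$ be the closed subspace of $U(\AS)$ formed by the points whose image in $X(\AS)$ lies in the closure of $X(k)$. If $X$ satisfies strong approximation with algebraic Brauer--Manin obstruction off $S$, then $U(\AS)^X$ contains the projection of $U(\Ad)^{\Br_1}$. For $S=\infty_k$ it is equal to this projection, because $\Br(U)=\Br(X)$ and the manifolds $X(k_v)$, $v\in\infty_k$, have finitely many components. By Lemma \ref{lem:open-orbit}, $\pi$ maps $U(\AS)^X$ into $G$. Our result is the following.

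\begin{theorem*}
Let $X$ be a smooth toric variety over $k$, let $W\subset X$ be closed of codimension at least $2$, and put $U=X\setminus W$. Let $W_0=T_0\setminus\pi(U)$, a closed subset of codimension at least $2$ in $T_0$. Assume that
\begin{equation}\label{eq:H1}
r_S(T')>\rk_kT'\quad\text{for every simple factor $T'$ of $T_0$.}
\end{equation}
\begin{enumerate}[\upshape(1)]
\item If $W_0=\emptyset$, that is, if $W$ contains no fibre of $\pi$, then $U(k)$ is dense in $U(\AS)^X$.
\item Suppose that $S\supset\infty_k$ and that, for some integer $c$ with $2\le c\le\codim W_0$,
\begin{equation}\label{eq:H2}
(c-1)\,r_S(T')>\dim T'\quad\text{for every simple factor $T'$ of $T_0$.}
\end{equation}
Then for almost every $g\in G$, the fibre of $U(\AS)^X\to G$ over $g$ is non-empty and lies in the closure of $U(k)$. Moreover, some compact subset of $U(\AS)$ contains a Zariski dense set of rational points.
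\end{enumerate}
\end{theorem*}

The setting of \cite{Wei21} is the case $T_0=1$ of (1). For $S\supset\infty_k$, condition \eqref{eq:H1} says that the $S$-integral points of $T_0$ are Zariski dense. Both conditions hold with $c=2$ as soon as $S$ contains two places at which $T_0$ splits. In particular, \emph{if $k$ has at least two complex places and $S=\infty_k$, then part {\upshape(2)} applies to every $X$ and every $W$.} It also applies to every split $X$ and every $W$ if $\OO_k^\times$ is infinite. Its last assertion is the density theorem of \cite{HT01}, with no enlargement of $k$ or $S$.

The main ingredient is a sieve for finitely generated subgroups of tori, proved in Section \ref{section:sieve} with tools from transcendence theory. The theorem is deduced in Section \ref{section:main}.

One might expect that \eqref{eq:H1} implies the density of $U(k)$ for every $W$. In Section \ref{section:examples} we show that this is false, even for $X=\Gm^2$, so the null set in (2) cannot be removed. We also show that \eqref{eq:H1} is necessary for $S\supset\infty_k$, apart from a trivial case. We do not know whether \eqref{eq:H2} is needed, see Remark \ref{rem:limits}.

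\section{A sieve on tori}\label{section:sieve}

Let $K$ be a number field and $\OO$ the ring of its elements which are integral outside a finite set of places. A \emph{prime} is a maximal ideal of $\OO$. Heights are logarithmic. A non-zero element of $\OO$ of height at most $h$, where $h\ge2$, generates an ideal of norm $e^{O(h)}$, and so it is divisible by $O(h/\log h)$ primes.

Fix an integer $c\ge2$ and a group
$$\Gamma=\Gamma_0\times\Gamma_1\times\dots\times\Gamma_l\ \subset\ (\Gm^a\times\Gm^{n_1}\times\dots\times\Gm^{n_l})(\OO)=\Gm^n(\OO)$$
with the following properties.
\begin{enumerate}[(A)]
\item For $j\ge1$, the group $\Gamma_j$ is free of rank $r_j$ with $(c-1)r_j>n_j$, and each of its non-trivial elements generates a Zariski dense subgroup of $\Gm^{n_j}$.
\item Either $a=0$, or $c=2$ and $\Gamma_0=(\xi^\Z)^a$ with $\xi\in\OO^\times$ of infinite order.
\end{enumerate}
Choose a basis of each factor. In $\Gamma$, or in a product of some of its factors, $B_N$ denotes the box of elements whose coordinates lie in $[-N,N]$. Densities are taken with respect to these boxes.

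For a closed subset $W\subset\mathbb G_{m,K}^n$, let $W_\pp$ be the fibre at $\pp$ of its closure in $\mathbb G^n_{m,\OO}$. We say that $\pp$ \emph{hits} $\gamma\in\Gamma$ if $\gamma\bmod\pp$ lies in $W_\pp$. The following is an analogue for $\Gamma$ of Ekedahl's sieve \cite{Eke91}.

\begin{proposition}\label{prop:sieve}
Suppose that $\codim W\ge c$. Then the upper density of the set of $\gamma\in\Gamma$ which are hit by some prime of norm greater than $P$ tends to $0$ as $P\to\infty$.
\end{proposition}

Write $\Gamma'=\Gamma_1\times\dots\times\Gamma_l\subset\Gm^{n'}(\OO)$, and put
$$\theta=\max_{j\ge1}n_j/r_j<c-1,\qquad Q=N^{1/(c-1)},$$
with $\theta=0$ if $l=0$. Thus $Q=N$ if $a>0$. Let $\mathcal P_L$ be the space of polynomials of degree less than $L$ in each variable. The degree of a closed subset of $\Gm^n$ is the sum of the degrees in $\mathbb P^n$ of its components; it is invariant under translation. Implied constants depend only on $\OO$, $c$, $\Gamma$ and $W$.

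The first lemma is a form of Masser's zero estimate \cite{Mas81}. We recall the standard proof.

\begin{lemma}\label{lem:zero}
For each integer $L\ge1$ there is a set $A_L\subset\Gamma'$ of $L^{n'}$ elements, contained in a box $B_y$ with $y\ll L^\theta$, such that the square matrix $M_L$ of the values on $A_L$ of the monomials in $\mathcal P_L$ is non-singular.
\end{lemma}

\begin{proof}
Taking products, we may assume that $\Gamma'$ is a single factor, of rank $r$. Suppose that $0\ne F\in\mathcal P_L$ vanishes on $B_{n'y}$, where $y$ is a positive integer. For $0\le j\le n'$ put
$$Z_j=\{x\in\Gm^{n'}:F(\sigma x)=0\text{ for all }\sigma\in B_{jy}\}.$$
These sets decrease, contain $1$, and have dimension less than $n'$. Hence $\dim Z_j=\dim Z_{j+1}$ for some $j$. Let $Z$ be a geometric component of $Z_{j+1}$ of maximal dimension. The translates $\sigma Z$, $\sigma\in B_y$, are components of $Z_j$. They are distinct by (A), since the stabilizer of $Z$ is a proper algebraic subgroup. B\'ezout's inequality gives $y^r\le(n'L)^{n'}$.

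So for $y>(n'L)^{n'/r}$ the evaluations at the points of $B_{n'y}$ span the dual of $\mathcal P_L$, and we extract a basis from them.
\end{proof}

Let $\lambda_\pp$ be the least $L\in\{1,2,4,\dots\}$ such that $M_L\bmod\pp$ has rank less than $L^{n'}/2$, with $\lambda_\pp=\infty$ if there is none. Let $e_\pp$ be the order of $\xi\bmod\pp$, with $e_\pp=\infty$ if $a=0$. We also allow $\pp=0$ in parts (2) and (3) below, and put $\lambda_0=e_0=\infty$. If $V$ is a closed subset of a torus over the algebraic closure of the residue field of $\pp$, let $\delta_N(V)$ be the proportion of the elements of $B_N$ whose reduction lies in $V$.

\begin{lemma}\label{lem:density}
Let $y\ge2$, and let $V$ have degree at most $d$ and codimension at least $b$.
\begin{enumerate}[\upshape(1)]
\item There are $O(y^{1+\theta})$ primes with $\lambda_\pp\le y$, and $O(y^2/\log y)$ primes with $e_\pp\le y$.
\item If $V\subset\Gm^{n'}$, then $\delta_N(V)\ll d\min(\lambda_\pp,Q)^{-b}$ for the group $\Gamma'$.
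\item If $a>0$ and $V\subset\Gm^a$, then $\delta_N(V)\ll d\min(e_\pp,Q)^{-b}$ for the group $\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entries of $M_L$ are monomials of degree $O(L^{1+\theta})$ in finitely many fixed elements of $\OO^\times$. Hence $\det M_L$ is a non-zero element of $\OO$ of height $O(L^{n'}L^{1+\theta})$. If $\lambda_\pp=L$, its valuation at $\pp$ is at least $L^{n'}/2$. So there are $O(L^{1+\theta})$ such primes, and we sum over the powers of two $L\le y$. The primes with $e_\pp\le y$ divide $\prod_{e\le y}(\xi^e-1)$, which has height $O(y^2)$.

(2) Let $L$ be the largest power of two with $L<\lambda_\pp$ and $L\le Q$. Then $L\ge\min(\lambda_\pp,Q)/2$. There is a subset $A\subset A_L$ with $|A|\ge L^{n'}/2$ such that the evaluations at its points are linearly independent on $\mathcal P_L$ modulo $\pp$. Since $L^\theta\le N$, we have $A\subset B_{CN}$ for a constant $C$.

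By \cite{Cha89}, the Hilbert function of an irreducible projective variety of dimension $m$ and degree $d$ is at most $d\binom{\nu+m}{m}$ in degree $\nu$. Therefore, for every $\gamma\in\Gamma'$, the restriction of $\mathcal P_L$ to $\gamma^{-1}V$ has dimension $O(dL^{n'-b})$. It follows that $\gamma\alpha$ reduces into $V$ for $O(dL^{n'-b})$ elements $\alpha\in A$. Counting the pairs $(\gamma,\alpha)$ for which $\gamma\alpha$ lies in $B_N$ and reduces into $V$, we get
$$|A|\cdot|B_N|\,\delta_N(V)\ll|B_{(C+1)N}|\,dL^{n'-b}.$$
This proves (2).

(3) Argue in the same way with $L=\min(e_\pp,N)$ and $A=\{1,\xi,\dots,\xi^{L-1}\}^a$.
\end{proof}

For any non-zero $F\in\mathcal P_L$ in $n$ variables over $\overline K$, we obtain
\begin{equation}\label{eq:hypersurface}
\delta_N(\{F=0\})\ll L/Q.
\end{equation}
Indeed, view $F$ as a polynomial in the last $n'$ variables. Apply (3) to one of its non-zero coefficients, and (2) to the fibres over the points where this coefficient does not vanish. In particular, a subset of $\Gamma$ of positive lower density is Zariski dense.

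Next we construct an auxiliary polynomial, in the manner of Schneider's method.

\begin{lemma}\label{lem:auxiliary}
Let $W$ be geometrically irreducible of codimension at least $c$. There is $\eta>0$ with the following property. If $2\le L\le N$, $s\le\eta L^c$ and $b_1,\dots,b_s\in B_{2N}$, then some non-zero $F\in\mathcal P_L$, with integer coefficients of height $O(LN)$, vanishes on $b_1^{-1}W\cup\dots\cup b_s^{-1}W$.
\end{lemma}

\begin{proof}
Let $\overline W$ be the closure of $W$ in $\mathbb A^n$ and $m$ its dimension. Fix a finite linear projection $\overline W\to\mathbb A^m$ over $K$. Above each integral point of $[0,nL\deg W]^m$ choose a point of $\overline W$. This gives a set $R$ of $O(L^m)$ algebraic points, of bounded degree and of height $O(\log L)$.

An element of $\mathcal P_L$ which vanishes on $R$ vanishes on $\overline W$. Otherwise its zeros on $\overline W$ would project into a hypersurface of degree at most $nL\deg W$, and such a hypersurface cannot contain the whole grid.

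So it suffices to solve $F(b_j^{-1}w)=0$ for $1\le j\le s$ and $w\in R$. Together with their conjugates over $\Q$, these are $O(sL^m)=O(\eta L^n)$ linear equations of height $O(LN)$ in $L^n$ unknowns, and their solution space is defined over $\Q$. For small $\eta$ there are at most $L^n/2$ equations. By Siegel's lemma \cite[\S2.9]{BG06}, a rational subspace of $\overline\Q^D$ cut out by at most $D/2$ equations of height at most $h$ contains a non-zero integral vector with entries of height $O(h+\log D)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
We may enlarge $K$, discard finitely many primes, and assume that $W$ is geometrically irreducible. The assertion does not depend on the chosen bases.

Suppose that $a>0$ and $W=W'\times\Gm^{n'}$ with $W'$ of codimension exactly $2$. Then we may omit the factor $\Gm^{n'}$. The group $\mathrm{GL}_a(\Z)$ preserves $\Gamma_0$, so we may also make the connected stabilizer of $W'$ a coordinate factor and omit it. We arrive at the \emph{special case}, in which $n=a$, $\codim W=2$, and $W$ has finite stabilizer. We assume that this reduction has been made whenever it applies.

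\smallskip
\emph{Step 1: one prime.} Put $\Lambda=\min(\lambda_\pp,Q)$ and $E=\min(e_\pp,Q)$. If $a=0$, Lemma \ref{lem:density} gives
\begin{equation}\label{eq:one-prime-0}
\delta_N(W_\pp)\ll\Lambda^{-c}.
\end{equation}
Let $a>0$. For $j=0,1$, let $V_j\subset\Gm^a$ be the closure of the set of points over which the fibre of $W$ has codimension at most $j$ in $\Gm^{n'}$. Then $\codim V_1\ge1$. Since $V_0\times\Gm^{n'}\subset W$ and $W$ is irreducible, we have $\codim V_0\ge b$, where $b=2$ in the special case and $b=3$ otherwise. By constructibility, these assertions on the fibres remain true modulo all but finitely many primes, with bounded degrees. Lemma \ref{lem:density}, applied to the base and to the fibres, gives
\begin{equation}\label{eq:one-prime}
\delta_N(W_\pp)\ll\Lambda^{-2}+E^{-1}\Lambda^{-1}+E^{-b}.
\end{equation}
Put $m_\pp=\min(e_\pp,\lambda_\pp)$. Call $\pp$ \emph{large} if $m_\pp>Q$, and \emph{small} otherwise. In all cases, $\delta_N(W_\pp)\ll Q^{-c}$ for large $\pp$.

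\smallskip
\emph{Step 2: the large primes.} Let $\mathcal E$ be the set of elements of $B_N$ which are hit by a large prime, and put $\beta=|\mathcal E|/|B_N|$. For each $x\in\mathcal E$ choose such a prime $\pp(x)$. Let $N$ be large, and put
$$L=\lfloor Q(\log N)^{-1/c}\rfloor,\qquad s=\lfloor\eta L^c\rfloor.$$
Choose $\gamma\in B_N$ and $b_1,\dots,b_s\in B_{2N}$ independently and uniformly at random. Let $\nu$ be the number of distinct primes $\pp(\gamma b_j)$, where $j$ runs over the indices with $\gamma b_j\in\mathcal E$.

For fixed $\gamma$, the elements $\gamma b_j$ are independent and uniform in $\gamma B_{2N}\supset B_N$. So each lies in $\mathcal E$ with probability $\gg\beta$. By Step 1, two given ones lie in $\mathcal E$ and have the same prime with probability $O(Q^{-c})$. The number of indices with $\gamma b_j\in\mathcal E$ is at most $\nu$ plus the number of such pairs. Hence the expectation of $\nu$ satisfies
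$$s\beta\ll\mathbb E(\nu)+s^2Q^{-c}.$$

Now fix $b_1,\dots,b_s$ and take $F$ as in Lemma \ref{lem:auxiliary}. The polynomial $F(b_j^{-1}x)\in\OO[x]$ vanishes on $W$, hence on every $W_\pp$. Thus each prime which hits some $\gamma b_j$ divides $F(\gamma)$, an element of height $O(LN)$. If $F(\gamma)\ne0$, then $\nu\ll LN/\log N$. By \eqref{eq:hypersurface}, $F(\gamma)=0$ with probability $O(L/Q)$, and we always have $\nu\le s$. Therefore $\mathbb E(\nu)\ll LN/\log N+sL/Q$, and
$$\beta\ll\frac{N}{L^{c-1}\log N}+\frac LQ+\frac{L^c}{Q^c}\ll(\log N)^{-1/c}.$$

It remains to show that the small primes of norm greater than $P$ hit a proportion at most $\varepsilon(P)+o(1)$ of $B_N$, where $\varepsilon(P)\to0$ as $P\to\infty$.

\smallskip
\emph{Step 3: the small primes, outside the special case.} By Lemma \ref{lem:density}(1), the series $\sum\lambda_\pp^{-z}$ converges for $z>1+\theta$, and $\sum e_\pp^{-z}$ converges for $z>2$. If $a=0$, we conclude by \eqref{eq:one-prime-0}, since $c>1+\theta$. If $a>0$, then $\theta<1$, and for small $\pp$ the bound \eqref{eq:one-prime} gives
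$$\delta_N(W_\pp)\ll\lambda_\pp^{-2}+e_\pp^{-1}\lambda_\pp^{-1}+e_\pp^{-3}+(Nm_\pp)^{-1}.$$
The first three terms are summable over all primes. For the second one, use H\"older's inequality with an exponent in $(1+\theta,2)$ for $\lambda_\pp^{-1}$. There are $O(y^2/\log y)$ primes with $m_\pp\le y$, so the sum of the last term over the small primes is $O(1/\log N)$.

\smallskip
\emph{Step 4: the small primes in the special case.} Here $\pp$ is small if $e_\pp\le N$.

First let $a=2$, so that $W$ is a point $(w_1,w_2)$, which we may assume to lie in $\Gm^2(\OO)$. Suppose that $w_1^q=\xi^{q_1}$ and $w_2^q=\xi^{q_2}$ for some integers $q\ge1$, $q_1,q_2$. If $\pp$ hits $(\xi^{z_1},\xi^{z_2})$, then $e_\pp$ divides $qz_1-q_1$ and $qz_2-q_2$. So all the primes with a given order $e\le N$ together hit a proportion $O(e^{-2})$ of $B_N$. This suffices, since $e_\pp$ tends to infinity with the norm of $\pp$.

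Otherwise we may assume that $w_1$ and $\xi$ are multiplicatively independent, and we count as in \cite{Mat82}. If $\pp$ hits an element of $\Gamma$ and $e_\pp\le y$, then $\xi$ and $w_1$ generate a group of order at most $y$ modulo $\pp$. So $\pp$ divides some $\xi^{z}w_1^{z'}-1$ with $0<\max(|z|,|z'|)\le\sqrt y$. There are $O(y^{3/2})$ such primes. Hence $\sum e_\pp^{-2}$ converges when restricted to the primes which hit an element, and we conclude by Lemma \ref{lem:density}(3).

Now let $a\ge3$. We use a theorem of Corvaja and Zannier \cite[Theorem 2]{CZ13}. Let $f_1,f_2$ be rational functions with non-zero differentials on a smooth projective curve over an algebraically closed field of characteristic $p$, multiplicatively independent modulo constants. Let $\chi$ be the total number of their distinct zeros and poles, plus twice the genus, minus $2$. Then the number of points with $f_1=f_2=1$ is
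\begin{equation}\label{eq:CZ}
\ll(\chi\deg f_1\deg f_2)^{1/3}+\deg f_1\deg f_2/p,
\end{equation}
with an absolute implied constant.

Choose a dominant coordinate projection $W\to\Gm^{a-3}$, and a bound $d$ for the degrees of its fibres modulo all primes. Let $W_1\subset W$ be the set of points $w$ at which the fibre has dimension at least $2$, or such that $wH\subset W$ for one of the finitely many one-dimensional subtori $H$ of degree at most $d$. This is a proper closed subset of $W$, as the stabilizer is finite, and its formation commutes with reduction modulo almost all primes. Write $e=e_\pp\le N$. Lemma \ref{lem:density}(3) gives $\delta_N((W_1)_\pp)\ll e^{-3}$.

The remaining points of $W_\pp\cap\mu_e^a$ lie on $O(e^{a-3})$ irreducible curves of degree at most $d$, none of which is a coset of a subtorus. On each curve, two of the coordinates are therefore multiplicatively independent modulo constants. The residue characteristic $p$ does not divide $e$, and we may assume $p>d$. So \eqref{eq:CZ} applies to the $e$-th powers of these two coordinates on the normalization, with $\chi\ll1$. Thus the curve contains $O(e^{2/3}+e^2/p)$ points of $\mu_e^a$. Each point of $\mu_e^a$ is the reduction of a proportion $O(e^{-a})$ of $B_N$. Hence
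$$\delta_N(W_\pp)\ll e_\pp^{-7/3}+(e_\pp p)^{-1}\ll e_\pp^{-7/3}+p^{-3/2},$$
which is summable over all primes.
\end{proof}

\section{The proof of the main theorem}\label{section:main}

We use the parametrization of \cite{Wei21,CX18}, and refer to \cite{CLS11} for toric geometry. For each ray $\tau$ of the fan of $X$, let $u_\tau\in X_*(T)$ be its primitive generator. Let $M$ be the quasi-trivial torus whose cocharacter group is free on the rays, and let $i:M\to T$ be given by $\tau\mapsto u_\tau$. Then $T_0=T/i(M)$. Over $\kbar$, the morphism $\pi$ is a projection $X'\times T_0\to T_0$, where $X'$ is the closure of $i(M)$ in $X$. This shows that $W_0$ is closed of codimension at least $2$. Put $V=T_0\setminus W_0$.

The torus $M$ is open in an affine space, whose coordinates over $\kbar$ are indexed by the rays. Let $Y$ be the open subset of this space on which at most one coordinate vanishes. Its complement has codimension at least $2$. The map $i$ extends to a toric morphism $i:Y\to X$, which sends $Y\setminus M$ into the orbits of codimension $1$.

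\begin{lemma}[{\cite[Lemma 2.1]{Wei21}, \cite[\S3]{CX18}}]\label{lem:affine}
Let $Y'$ be an open subset of an affine space over $k$ whose complement has codimension at least $2$. Then $Y'(k)$ is dense in $Y'(\AS)$.
\end{lemma}

Shrinking at one place, we see that the rational points in a non-empty open subset of $Y'(\AS)$ are Zariski dense.

\begin{lemma}\label{lem:open-orbit}
The sets $T(k)$ and $X(k)$ have the same closure in $X(\AS)$.
\end{lemma}

\begin{proof}
Let $x\in X(k)$, and let $\sigma$ be the Galois-stable cone corresponding to its orbit. The cocharacter $u=\sum_{\tau\subset\sigma}u_\tau$ extends to a $k$-morphism $u:\mathbb A^1\to X$, and $u(0)$ lies in this orbit. Since $X$ is smooth, the stabilizer of $u(0)$ is a quasi-trivial torus. By Hilbert's Theorem 90, $x=t\,u(0)$ with $t\in T(k)$. So $x$ is the limit of $t\,u(z)$ when $z\in k^\times$ tends to $0$ in $\AS$.
\end{proof}

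\begin{lemma}\label{lem:nondiscrete}
Let $T'$ be a $k$-simple torus with $r_S(T')>\rk_kT'$. For every neighbourhood $C$ of $1$ in $T'(\AS)$, the set $T'(k)\cap C$ is Zariski dense.
\end{lemma}

\begin{proof}
As $C$ shrinks, the Zariski closure of $T'(k)\cap C$ stabilizes to a closed subset $Z$. We have $ZZ^{-1}\subset Z$, so $Z$ is a $k$-subgroup. It suffices to show that $Z$ is infinite, that is, that $T'(k)$ is not discrete in $T'(\AS)$.

Either $T'=\Gm$ and $|S|\ge2$, or $T'$ is anisotropic and $T'(k_v)$ is non-compact for some $v\in S$. In both cases there is a sequence $z_j\in\prod_{v\in S}T'(k_v)$ which tends to infinity and whose image in $T'(\Ad)/T'(k)$ converges. Here we use the compactness of the group of idele classes of norm one in the first case, and of the whole quotient in the second \cite[Chapter 5]{PR94}. For $j$ large and $j'$ much larger, there is $\gamma\in T'(k)$ such that $\gamma z_{j'}z_j^{-1}$ is close to $1$. Then $\gamma\ne1$, and $\gamma$ is close to $1$ in $T'(\AS)$.
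\end{proof}

Fix a large finite set of places $\Sigma_0\supset S\cup\infty_k$. Extend $X,U,T,M,V$ and the maps between them to models $\mathcal X,\mathcal U,\mathcal T,\mathcal M,\mathcal V$ outside $\Sigma_0$. A basis of the topology of $U(\AS)$ is given by the sets
\begin{equation}\label{eq:Omega}
\Omega=\prod_{v\in\Sigma\setminus S}\Omega_v\times\prod_{v\notin\Sigma}\mathcal U(\OO_v),
\end{equation}
with $\Sigma\supset\Sigma_0$ finite and $\Omega_v$ open in $U(k_v)$. Let $\Omega^+$ be the open subset of $X(\AS)$ obtained on replacing $\mathcal U$ by $\mathcal X$.

\begin{lemma}\label{lem:fibre}
If $\Sigma_0$ is large enough, there is a proper closed subset $D\subset T_0$ with the following property. Let $\Omega$ be as in \eqref{eq:Omega}, and let $t\in T(k)\cap\Omega^+$ satisfy $\pi(t)\notin D$ and $\pi(t)\in\mathcal V(\OO_v)$ for all $v\notin\Sigma$. Then $U(k)\cap\Omega$ contains a Zariski dense subset of the fibre of $\pi$ through $t$.
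\end{lemma}

\begin{proof}
For large $\Sigma_0$, the following hold at every $v\notin\Sigma_0$.
\begin{enumerate}[(a)]
\item $T(k_v)\cap\mathcal X(\OO_v)\subset\mathcal T(\OO_v)\,i(M(k_v))$.
\item If $h\in\mathcal T(\OO_v)$ and $\pi(h)\in\mathcal V(\OO_v)$, then $h\,i(m)\in\mathcal U(\OO_v)$ for some $m\in\mathcal M(\OO_v)$.
\end{enumerate}
For (a), we may assume that over an unramified extension $\mathcal X$ is the split toric scheme of the fan. The valuation of a point $h\in T(k_v)\cap\mathcal X(\OO_v)$ is a cocharacter in the support of the fan, fixed by the decomposition group. It lies in the relative interior of a unique cone $\sigma$. By smoothness, it is uniquely a sum $\sum_{\tau\subset\sigma}a_\tau u_\tau$ with $a_\tau\in\Z$. Thus $\sum a_\tau\tau$ is a cocharacter of $M$ defined over $k_v$. If $m$ is its value at a uniformizer, then $h\,i(m)^{-1}\in\mathcal T(\OO_v)$.

For (b), note that the first projection
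$$\{(h,m)\in T\times M:h\,i(m)\in U\}\longrightarrow T\cap\pi^{-1}(V)$$
is smooth and surjective with geometrically integral fibres. By the Lang--Weil estimates and Hensel's lemma, it is surjective on $\OO_v$-points for almost all $v$.

Next consider $Z=\{(t,y)\in T\times Y:t\,i(y)\in W\}$. Its fibre over $y$ has codimension at least $2$ in $T$ if $y\in M$. It has codimension at least $1$ if $y\in Y\setminus M$, since $W$ contains no orbit of codimension $1$. Hence $\codim Z\ge2$. So the constructible set of $t\in T$ whose fibre $Z_t\subset Y$ has codimension at most $1$ is not dense. It is stable under $i(M)$, because $Z_{t\,i(m)}=m^{-1}Z_t$. Therefore its image in $T_0$ lies in a proper closed subset $D$.

Let $t$ be as in the statement, and consider
$$f:Y\setminus Z_t\longrightarrow U,\qquad y\longmapsto t\,i(y).$$
The open subset $f^{-1}(\Omega)$ of $(Y\setminus Z_t)(\AS)$ is non-empty. Indeed, at $v\in\Sigma\setminus S$ we take $y=1$. At almost all $v$ we take any integral point of a model of $Y\setminus Z_t$. At the remaining $v\notin\Sigma$ we use (a) and (b). By Lemma \ref{lem:affine}, the rational points of $f^{-1}(\Omega)$ are Zariski dense. Since $f$ dominates the fibre of $\pi$ through $t$, the lemma follows.
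\end{proof}

Let $T_1$ be the product of the simple factors of $T_0$, taken with multiplicity. Choose a homomorphism $\rho:T_1\to T$ such that $\phi=\pi\circ\rho$ is an isogeny.

If $S\supset\infty_k$ and $T'$ is a torus, let $T'(\OO_S)$ be the intersection of $T'(k)$ with the maximal compact subgroup of $T'(\AS)$. By Dirichlet's theorem \cite[Chapter 5]{PR94}, it is finitely generated of rank $r_S(T')-\rk_kT'$. Let $\Gamma$ be the group of $q$-th powers in $T_1(\OO_S)$, where $q$ is any positive multiple of the order of the torsion subgroup. Then $\phi(\Gamma)$ has finite index in $T_0(\OO_S)$. So its closure $H$ is a compact open subgroup of $G$, and $G$ is the union of the cosets $\pi(t)H$, $t\in T(k)$.

\begin{lemma}\label{lem:torus}
Assume the hypotheses of part {\upshape(2)} of the theorem, and let $t\in T(k)$.
\begin{enumerate}[\upshape(1)]
\item Almost every point of $\pi(t)H$ lies in $V(\AS)$.
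\item Let $\Sigma\supset\Sigma_0$ be finite, and suppose that
$$E_\Sigma=\{g\in\pi(t)H:g_v\in\mathcal V(\OO_v)\text{ for all }v\notin\Sigma\}$$
has positive measure. Then $E_\Sigma\cap\pi(t)\phi(\Gamma)$ is Zariski dense in $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check (A) and (B) for $\Gamma$, over a splitting field of $T_1$. A rational point of infinite order on a $k$-simple torus generates a Zariski dense subgroup. The part of $\Gamma$ in an anisotropic factor $T'$ has rank $r_S(T')$, so it satisfies (A) by \eqref{eq:H2}. The part in a factor $\Gm$ has rank $|S|-1$, which is positive by \eqref{eq:H1}. It satisfies (A) unless $c=|S|=2$, and in that case the split factors together satisfy (B).

For $v\notin\Sigma_0$, let $R_v$ be the set of $g\in\pi(t)H$ with $g_v\notin\mathcal V(\OO_v)$. Let $R(P)$ be the union of the $R_v$ over the places of norm greater than $P$. Apply Proposition \ref{prop:sieve} to $\phi^{-1}(\pi(t)^{-1}W_0)$. It shows that the upper density $\varepsilon(P)$ of the set of $\gamma\in\Gamma$ with $\pi(t)\phi(\gamma)\in R(P)$ tends to $0$.

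Normalize the Haar measure by $\mu(H)=1$. The group $H$ is profinite and $\phi(\Gamma)$ is dense in it. So the measure of an open and closed subset of $\pi(t)H$ is the density of its inverse image in $\Gamma$. This applies to finite unions of the $R_v$. It follows that $\mu(R(P))\le\varepsilon(P)$. It also follows that the set of $\gamma$ with $\pi(t)\phi(\gamma)\in E_\Sigma$ has lower density at least $\mu(E_\Sigma)-\varepsilon(P)$ for every $P$. By \eqref{eq:hypersurface}, this proves (2).

We have seen that almost every $g$ lies in only finitely many $R_v$. For (1), it remains to show that for each $v\notin S$ the condition $g_v\in W_0(k_v)$ defines a null set. Let $Z$ be an irreducible closed subset of $(T_0)_{k_v}$, of minimal dimension such that $\{g\in\pi(t)H:g_v\in Z\}$ has positive measure. The translates of $Z$ by $\phi(\Gamma)$ define sets of the same measure, and two distinct translates define sets with null intersection. So $Z$ has only finitely many translates. Hence it is stable under a Zariski dense subgroup, and $Z=(T_0)_{k_v}$.
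\end{proof}

\begin{proof}[Proof of the main theorem]
(1) Let $x\in U(\AS)^X$, and let $\Omega$ be a neighbourhood of $x$ as in \eqref{eq:Omega}. By Lemma \ref{lem:open-orbit} there is $t\in T(k)\cap\Omega^+$. By Lemma \ref{lem:nondiscrete}, the set of $\gamma\in T_1(k)$ with $t\rho(\gamma)\in\Omega^+$ is Zariski dense. So we may assume $\pi(t)\notin D$. Since $V=T_0$, we have $\pi(t)\in\mathcal V(\OO_v)$ for $v\notin\Sigma$. Lemma \ref{lem:fibre} gives a rational point in $\Omega$.

(2) Let $G_1$ be the set of $g\in G\cap V(\AS)$ such that every open neighbourhood of $g$ in $V(\AS)$ meets $G$ in a set of positive measure. By Lemma \ref{lem:torus}(1), $G\setminus V(\AS)$ is null. As $V(\AS)$ has a countable basis, $G\setminus G_1$ is null as well. We prove the assertion for every $g\in G_1$.

We first show that the fibre over $g$ is non-empty. The group $H$ is the image under $\phi$ of the compact closure of $\Gamma$. Hence $g=\pi(h)$ for some $h$ in the closure of $T(k)$ in $T(\AS)$. There is $m\in M(\AS)$ with $h\,i(m)\in U(\AS)$. At almost all places this is (b) in the proof of Lemma \ref{lem:fibre}. At the others it holds because $g_v\notin W_0$ and $M(k_v)$ is Zariski dense. By Lemma \ref{lem:affine}, $m$ is a limit of points of $Y(k)$. So $h\,i(m)$ lies in $U(\AS)^X$, and it maps to $g$.

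Now let $x\in U(\AS)^X$ be any point over $g$. Let $\Omega$ be a neighbourhood of $x$ as in \eqref{eq:Omega}, with each $\Omega_v$ compact. Then $\Omega^+$ is stable under an open subgroup of $T(\AS)$. Taking $q$ sufficiently divisible, we may assume that it is stable under $\rho(\Gamma)$. By Lemma \ref{lem:open-orbit} there is $t\in T(k)\cap\Omega^+$ with $\pi(t)\in gH$.

The corresponding set $E_\Sigma$ contains the intersection of $G$ with a neighbourhood of $g$ in $V(\AS)$. So it has positive measure. By Lemma \ref{lem:torus}(2), the points of $E_\Sigma\setminus D$ of the form $\pi(t\rho(\gamma))$, $\gamma\in\Gamma$, are Zariski dense in $T_0$. Lemma \ref{lem:fibre} applies to each such $t\rho(\gamma)$. Hence the compact set $\Omega$ contains a Zariski dense set of rational points. This proves both assertions.
\end{proof}

\begin{remark}\label{rem:limits}
\begin{enumerate}
\item Let $S=\infty_k$. If $k$ is neither totally real nor imaginary quadratic, then \eqref{eq:H1} holds for every $X$, and so does \eqref{eq:H2} with $c=3$. The same is true for $k=\Q$ and the torus $N_{K/\Q}(\mathbf z)=1$, where $K$ is totally real.
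\item Removing \eqref{eq:H2} seems difficult. Let $X$ be the norm one torus over $\Q$ of a complex cubic field with fundamental unit $\epsilon$, and let $W=\{1\}$ and $S=\{\infty\}$. Then \eqref{eq:H1} holds. The conclusion of (2) would imply that the largest rational integer dividing $\epsilon^n-1$ is bounded along an infinite sequence of $n$. This is a weak form of a conjecture of Ailon and Rudnick on integral matrices \cite{AR04}, and as far as we know it is open.
\end{enumerate}
\end{remark}

\section{Some examples}\label{section:examples}

In this section $S\supset\infty_k$. We give two families of examples in which $U(k)$ is not dense in $U(\AS)^X$. The adelic points are profinite powers of rational points, a device which goes back to Harari and Voloch \cite{HV10}; see also \cite{CLX19,Lia19}.

Let $\omega\in\widehat\Z$ have component $0$ at $2$ and component $1$ at every odd prime. If $u$ is an $S$-integral point of infinite order on a torus, then $u^\omega$ is defined in the adelic closure of $u^\Z$. Its reduction at every good place has odd order. Moreover $u^\omega\ne1$, as one sees from the $p$-adic logarithm at an odd prime. We also use the theorem of Siegel and Mahler: in a number field there are only finitely many $u$ such that $u$ and $u+1$ are both units outside a given finite set of places.

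\begin{proposition}\label{prop:null}
Let $T'$ be a one-dimensional torus such that $T'(\OO_S)$ has rank $1$. Suppose that $T'\times T'$ is a quotient of $T_0$, and let $\psi:X\to T'\times T'$ be the induced map. Let $W$ be the inverse image of the three points of order $2$. Then $U(k)$ is not dense in $U(\AS)^X$.
\end{proposition}

\begin{proof}
Let $V'$ be the complement of the three points, and $\mathcal V'$ the complement of their closure in the integral model. Identify $T'$ with $\Gm$ over its splitting field. Let $\Sigma\supsetneq S$ be a finite set containing the places above $2$ and the ramified places. Choose torsion-free compact open subgroups $C_v\subset T'(k_v)$ for $v\in\Sigma\setminus S$. The elements of $T'(\OO_S)$ which lie in every $C_v$ form an infinite cyclic group $\xi^\Z$. After shrinking the $C_v$, no $u\ne1$ in this group is such that $u+1$ is a unit outside $\Sigma$.

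We claim that $(1,1)$ is the only rational point of the open set
$$\Omega=\prod_{v\in\Sigma\setminus S}(C_v\times C_v)\times\prod_{v\notin\Sigma}\mathcal V'(\OO_v)\ \subset\ V'(\AS).$$
Any other has the form $(u^{z_1},u^{z_2})$, with $1\ne u\in\xi^\Z$ and $z_1,z_2$ coprime. Some prime outside $\Sigma$ divides $u+1$. Modulo this prime the point becomes $((-1)^{z_1},(-1)^{z_2})$, which has order $2$. This is a contradiction.

Choose $t\in T(\OO_S)$ with $\psi(t)=(u,1)$ and $1\ne u\in\xi^\Z$. Then $\psi(t^\omega)=(u^\omega,1)$ lies in $\Omega\setminus\{(1,1)\}$. The inverse image of this set is an open subset of $U(\AS)$. It contains the point $t^\omega$ of $U(\AS)^X$, and it contains no rational point.
\end{proof}

For instance, let $k$ be a real quadratic field or a totally complex quartic field. Then
$$\Gm^2\setminus\{(1,-1),(-1,1),(-1,-1)\}$$
does not satisfy strong approximation with Brauer--Manin obstruction off $\infty_k$. On the other hand, by the main theorem, almost every point of its Brauer--Manin set can be approximated off $\infty_k$ by rational points. We do not know whether such examples exist when $k$ has three or more complex places.

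\begin{proposition}\label{prop:necessary}
Suppose that \eqref{eq:H1} fails, and that $X\ne T$ or $T(\OO_S)$ is infinite. Then there is $W$ of codimension at least $2$ such that $U(k)$ is not dense in $U(\AS)^X$.
\end{proposition}

\begin{proof}
There is a non-trivial quotient $T'$ of $T_0$, with connected kernel, such that $T'(\OO_S)$ is finite. Let $\psi:X\to T'$ be the induced map. The fibre $\psi^{-1}(1)$ is a toric variety with torus $T''=\ker(T\to T')$. Choose a finite Galois-stable set $\Phi$ of generators of the character group of $T''$, and put
$$V''=\{t\in T'':\chi(t)\ne-1\text{ for all }\chi\in\Phi\},\qquad W=\psi^{-1}(1)\setminus V''.$$
Then $W$ has codimension at least $2$ in $X$, and $V''$ is closed in $U$.

The group $T'(k)$ is discrete in $T'(\AS)$. So the rational points $t$ of a small compact neighbourhood of $1$ in $U(\AS)$ lie in $V''$. For these points, all the $\chi(t)$ and $\chi(t)+1$ are units outside a fixed finite set. Hence there are only finitely many of them, and $1$ is isolated in $U(k)$.

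It remains to see that $1$ is not isolated in $U(\AS)^X$. If $X\ne T$, then $i:M\to T''$ is non-trivial. Take the points $i(m)$, where $m\in M(\AS)$ is close to $1$ at one place and equal to $1$ elsewhere. They lie in $U(\AS)^X$ by Lemma \ref{lem:affine}, and they accumulate at $1$.

If $X=T$, there is $u\in T''(\OO_S)$ of infinite order. The points $u^{j!\,\omega}\ne1$ have reductions of odd order, so they are integral on $V''$ outside a finite set of places independent of $j$. Therefore they lie in $U(\AS)^X$ for large $j$, and they tend to $1$.
\end{proof}

In the excluded case, $T(k)$ is discrete and closed in $X(\AS)$, so $U(\AS)^X=U(k)$ trivially. The two propositions and the main theorem give a complete answer in the following situations.

\begin{corollary}
Suppose that $X\ne T$ or that $T(\OO_k)$ is infinite. Consider the property that $X\setminus W$ satisfies strong approximation with algebraic Brauer--Manin obstruction off $\infty_k$ for every closed $W$ of codimension at least $2$.
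\begin{enumerate}[\upshape(1)]
\item If $\kbar[X]^\times/\kbar^\times$ has rank $1$, the property holds if and only if $T_0(\OO_k)$ is infinite.
\item If $T_0$ is split and $|\infty_k|\le2$, the property holds if and only if the rank of $\kbar[X]^\times/\kbar^\times$ is less than $|\infty_k|$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\dim T_0\le1$, then $W_0$ is empty. So the conditions are sufficient by part (1) of the main theorem. They are necessary by Proposition \ref{prop:necessary}, except in (2) with $|\infty_k|=2$, where we apply Proposition \ref{prop:null} with $T'=\Gm$.
\end{proof}

\end{document}
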